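\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\PP}{\mathcal{P}}

\title[Exceptional gauge groups and Weyl group eigenvectors]{Odd primary gauge groups of exceptional Lie groups and Weyl group eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof, free of computer calculation, is given for the $p$-local classification of exceptional gauge groups over $S^4$ due to Hasui, Kishimoto, So and Theriault. One case of that classification is corrected: at the prime 3 there are three homotopy types of $\G_2$-gauge groups, not two.
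\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a principal bundle over the identity of its base form a topological group, the \emph{gauge group}. For a compact connected simple Lie group $G$, principal $G$-bundles over $S^4$ are indexed by $k\in\pi_3(G)\cong\Z$, and we write $\g_k$ for their gauge groups. The problem of deciding when $\g_k\simeq\g_l$ goes back to Kono \cite{K}, who solved it for $\SU(2)$.

For exceptional $G$, Hasui, Kishimoto, So and Theriault \cite{HKST} treated the problem $p$-locally in the range
\begin{equation}
\label{range}
\G_2,\ p\ge 3;\qquad\F_4,\E_6,\ p\ge 5;\qquad\E_7,\E_8,\ p\ge 7,
\end{equation}
which contains every case without $p$-torsion in homology other than $(\E_7,5)$. Their proof combines a reduction theorem from \cite{KKT}, the $p$-regular case from \cite{HKO}, the case of $\G_2$ from \cite{KTT}, and the Chern classes computed in \cite{HKMO}. The last of these needs explicit generators of $H^*(BG)$ and a computer. This paper gives a proof using none of these four results. Put
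\begin{gather*}
\gamma(\G_2)=3^2\cdot 7,\qquad\gamma(\F_4)=5^2\cdot 13,\qquad\gamma(\E_6)=5^2\cdot 7\cdot 13,\\
\gamma(\E_7)=7\cdot 11\cdot 19,\qquad\gamma(\E_8)=7^2\cdot 11^2\cdot 13\cdot 19\cdot 31.
\end{gather*}
We write $(m,n)$ for the greatest common divisor and $\nu_p(n)$ for the largest power of $p$ dividing $n$.

\begin{theorem}
\label{main}
Let $(G,p)$ be as in \eqref{range}. There is a $p$-local homotopy equivalence $\g_k\simeq\g_l$ if and only if $\nu_p((k,\gamma(G)))=\nu_p((l,\gamma(G)))$.
\end{theorem}

This is \cite[Theorem 1.1]{HKST} with one change. That theorem has $\gamma(\G_2)=3\cdot 7$, taken from \cite{KTT}, and the same 3-primary claim appears in \cite[Proposition 1.2]{Ka}. \emph{With that value the statement is false for $(G,p)=(\G_2,3)$.} Section \ref{G2} shows that $\g_3$ and $\g_0$ are not 3-locally equivalent. Every other case is proved exactly as stated in \cite{HKST}.

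For $p\ge 5$ we must find the order of a Samelson product $S^3\wedge A\to G$, where $A\subset G$ generates the homology. We first bound the whole group $[S^3\wedge A,G]$, using only the type of $G$ and the action of $\PP^1$. The bound is already the $p$-component of $\gamma(G)$, so it remains to see that the Samelson product is a generator. This depends on a single coefficient of a power sum of weights. We isolate that coefficient by differentiating at an eigenvector of the Weyl group, where the unwanted invariants vanish. When $p-1$ divides the Coxeter number, Fermat's little theorem finishes the argument. The other cases are three short sums over roots of unity, one for each of $\E_6,\E_7,\E_8$.

Several tools are borrowed. The sequence \eqref{sequence} is the unstable K-theory of Hamanaka and Kono \cite{HK1}, and its description by two cohomology classes is used in \cite{HKMO,HKST}. Counting maps from an even complex into $\g_k$ follows \cite{HK2}. Testing a Samelson product by extending a map over a product of suspensions is standard, as in \cite{HKO}. The vanishing of invariants at eigenvectors is the starting point of Springer's theory of regular elements \cite{Sp}.

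\section{Gauge groups and the order of a Samelson product}

Spaces, cohomology and K-theory are localized at $p$. The center of $G$ has order prime to $p$, so we may take $G$ simply connected. Let $\epsilon$ generate $\pi_3(G)$. By Gottlieb \cite{G} and Lang \cite{L}, there is a homotopy fibration sequence
\begin{equation}
\label{fibration}
\Omega G\xrightarrow{\Omega\partial_k}\Omega^4G\to\g_k\to G\xrightarrow{\partial_k}\Omega^3_0G
\end{equation}
in which $\g_k\to G$ is a homomorphism and $\partial_k$ is adjoint to the Samelson product $k\langle\epsilon,1_G\rangle$. Thus $\partial_k$ is $\partial_1$ followed by the $k$-th power map. Power maps of degree prime to $p$ are equivalences, so
\begin{equation}
\label{unit}
\g_{uk}\simeq\g_k\quad\text{if }p\nmid u.
\end{equation}

We have $H^*(BG)=\Z_{(p)}[x_d\mid d\in t(G)]$ with $x_d\in H^{2d}(BG)$, and we say that $x_d$ has degree $d$. The type $t(G)$ is as follows. Its largest element is the Coxeter number $h$.
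\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\G_2$&$2,6$&$\E_7$&$2,6,8,10,12,14,18$\\
$\F_4$&$2,6,8,12$&$\E_8$&$2,8,12,14,18,20,24,30$\\
$\E_6$&$2,5,6,8,9,12$
\end{tabular}
\end{center}
The adjoint of $f\colon Y\to G$ is written $\bar f\colon\Sigma Y\to BG$.

Until Section \ref{G2} we assume $p\ge 5$, and we put $q=p-1$. A \emph{block} is a non-empty intersection of $t(G)$ with a residue class modulo $q$. Each block is an arithmetic progression with difference $q$. We use the following known description of $G$. Parts (1) and (2) come from \cite{MT,MNT} (see also \cite{BDM}), and part (3) from \cite{Th} (see also \cite[Section 2]{So}).

\begin{theorem}
\label{structure}
\begin{enumerate}
\item $G\simeq\prod_IB(I)$, where $I$ runs over the blocks and $B(I)$ is built by fibrations from the spheres $S^{2d-1}$, $d\in I$. If $\min I\le p$, then $B(I)$ is a direct factor of $\SU(\max I+p-2)$.
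\item If $d,d+q\in t(G)$, then $\PP^1x_d$ is a unit multiple of $x_{d+q}$ modulo $p$ and decomposables. The only exception is $(p,d)=(7,8)$, where $\PP^1x_d$ is decomposable.
\item There are a co-H-space $A=\bigvee_IA(I)$, where $A(I)$ has one $(2d-1)$-cell for each $d\in I$, and a map $\lambda\colon A\to G$ with the following properties. The classes $\bar\lambda^*x_d$ form a basis of $\widetilde H^*(\Sigma A)$, and the multiplicative extension $\Omega\Sigma A\to G$ of $\lambda$ has a right homotopy inverse.
\end{enumerate}
\end{theorem}

We write $x_d$ also for $\bar\lambda^*x_d$, and $\lambda_I$ for the restriction of $\lambda$ to $A(I)$. Let $\gamma_p$ be the order of $\langle\epsilon,\lambda\rangle$, which is the largest of the orders of the $\langle\epsilon,\lambda_I\rangle$. The next statement is the reduction that \cite{HKST} takes from \cite{KKT}. We include a proof.

\begin{proposition}
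\label{reduction}
$\g_k\simeq\g_l$ if and only if $(k,\gamma_p)=(l,\gamma_p)$.
\end{proposition}

\begin{proof}
If $\gamma_p\mid k$, then $\lambda$ lifts to $\g_k$, and hence so does its multiplicative extension. Then $\g_k\to G$ has a homotopy section, so $\partial_k$ is null and $\g_k\simeq\g_0$. Together with \eqref{unit}, this proves sufficiency.

By Bott \cite{B}, $\Omega G$ is a complex of finite type with even cells. Since $A$ is a finite co-H-space, $\lambda$ factors through the evaluation $f\colon\Sigma X\to G$ for some skeleton $X$ of $\Omega G$. The even homotopy groups of $G$ are finite, so $[X,G]$ and $[X,\Omega^4G]$ are finite. Let $M\subset[X,\Omega^4G]$ be the image of $(\Omega\partial_1)_*$. It contains the adjoint of $\langle\epsilon,f\rangle$, so its exponent is at least $\gamma_p$. By \eqref{fibration},
$$\#[X,\g_k]=\#\bigl([X,\Omega^4G]/kM\bigr)\cdot\#\{g\in[X,G]\mid k(\partial_1\circ g)=0\}.$$
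Suppose $(k,\gamma_p)<(l,\gamma_p)$. Then $kM\ne 0$ and $lM\subset pkM$. On replacing $k$ by $l$, the first factor strictly increases and the second does not decrease. Hence $\g_k\not\simeq\g_l$.
\end{proof}

\section{The group $[S^3\wedge A,G]$}

We recall the integrality theorem of Adams \cite{A1} in the form we need. Here $\ch_n$ is the component of the Chern character in $H^{2n}$.

\begin{theorem}
\label{Adams}
Let $Z$ be a finite complex with even cells of dimension at least $2n$, apart from the base point. For $\xi\in\widetilde K(Z)$ and $0\le i<p$, the class $p^i\ch_{n+iq}\xi$ is $p$-integral, and
$$p^i\ch_{n+iq}\xi\equiv\frac{(-1)^i}{i!}(\PP^1)^i\ch_n\xi\mod p.$$
\end{theorem}

\begin{proposition}
\label{cyclic}
Let $p\le N<p^2$ and $\sigma=\lfloor N/p\rfloor$. Let $Z$ be a suspension with one cell in each dimension $2N+2iq$ for $-j\le i<m$, where $0\le j\le\sigma$ and $j+m<p$. Suppose that $\PP^1$ is non-zero on each cohomology generator but the last.
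\begin{enumerate}
\item If $m=1$, then $[Z,\SU(N)]\cong\Z/p^{\sigma-j}$.
\item If $m=2$, $\sigma=j+1$ and $p\nmid N$, then $[Z,\SU(N)]\cong\Z/p^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F=\Omega(\SU(\infty)/\SU(N))$. As $Z$ has even cells, there is an exact sequence
\begin{equation}
\label{sequence}
\widetilde K(Z)\to[Z,F]\to[Z,\SU(N)]\to 0.
\end{equation}
The standard map $\mathbb{C}P^\infty/\mathbb{C}P^{N-1}\to F$ is $(4N-1)$-connected. For $N\le n<2N$, the group $H^{2n}(F)$ has a primitive generator $b_n$ which restricts to the $n$-th power of the generator of $H^2(\mathbb{C}P^\infty)$ and pulls back to $n!\,\ch_n$ on $\Omega\SU(\infty)$ (cf.\ \cite{HK1}).

Choose generators $z_0,z_1,\ldots$ of $\widetilde H^*(Z)$ with $\PP^1z_i\equiv z_{i+1}$, so that $z_j\in H^{2N}(Z)$. Theorem \ref{Adams}, applied to the quotients of $Z$ by its skeleta, shows that $\widetilde K(Z)$ has a basis $\xi_0,\xi_1,\ldots$ with
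$$\ch\,\xi_l=\sum_{i\ge 0}\frac{u_{l,i}}{(-p)^i\,i!}\,z_{l+i},\qquad u_{l,i}\equiv 1\mod p.$$
If $m=1$, then $b_N$ identifies $[Z,F]$ with $H^{2N}(Z)$. Since $\nu_p(N!)=p^\sigma$, the image of $N!\,\ch_N$ has index $p^{\sigma-j}$. This proves (1).

For (2), we have $\PP^1b_N=Nb_{N+q}\ne 0$. So through dimension $2N+2q+1$, the space $F$ is a wedge of $S^{2N}\cup_{\alpha_1}e^{2N+2q}$ and even spheres of intermediate dimensions. Thus $\pi_{2N+1}(F)=\pi_{2N+2q-1}(F)=0$, and the Hurewicz maps in dimensions $2N$ and $2N+2q$ are injective, with images of index $1$ and $p$. It follows that $(b_N,Nb_{N+q})$ embeds $[Z,F]$ with index $p$ in
$$\Lambda=H^{2N}(Z)\oplus H^{2N+2q}(Z)=\Z_{(p)}^2.$$
By naturality of $\PP^1$, the image is $\Lambda'=\{(x,y)\mid x\equiv y\bmod p\}$.

Wilson's theorem gives $N(N+1)\cdots(N+q)\equiv-p(\sigma+1)\bmod p^2$. Hence, for $0\le l\le\sigma$, the image of $\xi_l$ in $\Lambda$ is
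$$\frac{N!}{(-p)^{j-l}(\sigma-l)!}\,w_l,\qquad\text{where }w_l\equiv(\sigma-l,\sigma+1)\mod p.$$
This is a unit multiple of $p^{l+1}w_l$. As $\sigma+1<p$, the vectors $w_0,w_1$ form a basis of $\Lambda$, so the image of $\widetilde K(Z)$ is $\Z_{(p)}pw_0+p^2\Lambda$. Finally $w_0,(1,1)$ is a basis of $\Lambda$ and $pw_0,(1,1)$ is a basis of $\Lambda'$. The quotient is therefore $\Z/p^2$.
\end{proof}

Now fix a block $I$ and put $Z=S^3\wedge A(I)$. Its cells have dimensions $2d+2$ for $d\in I$. Let $b,d\in t(G)$. Since $h<pq$, Toda's calculation \cite{To} shows that $\pi_{2d+2}(S^{2b-1})$ is $\Z/p$ if $d+2-b$ is a positive multiple of $q$, and is zero otherwise. So $[Z,G]=0$ unless there is a block $J$ with $J\equiv I+2\bmod q$ and $\max I+2>\min J$. In that case $[Z,G]=[Z,B(J)]$.

Listing the differences $d+2-b$, one finds that such a block has $\min J\le p$, except in the row marked $*$ below. When $\min J\le p$, put $N=\max J+p-2$. Then $[Z,G]$ is a direct summand of $[Z,\SU(N)]$, which vanishes if $\dim Z<2N$. The pairs $(I,J)$ that remain are these.

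\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll|cccc|l}
$G$&$p$&$I$&$J$&$N$&$j$&$m$&$\sigma$&bound\\\hline
any&$h+1$&$h$&$2$&$p$&0&1&1&$p$\\
$\F_4,\E_6$&5&$8,12$&$2,6$&9&0&2&1&$5^2$\\
$\F_4,\E_6$&7&$6,12$&$2,8$&13&1&1&1&1\\
$\E_6$&7&$9$&$5$&10&0&1&1&7\\
$\E_7$&7&$6,12,18$&$2,8,14$&19&2&1&2&1\\
$\E_7\ (*)$&7&$2,8,14$&$10$&&&&&7\\
$\E_7$&11&$8,18$&$10$&19&1&1&1&1\\
$\E_7$&11&$14$&$6$&15&0&1&1&11\\
$\E_7$&13&$6,18$&$8$&19&1&1&1&1\\
$\E_8$&7&$12,18,24,30$&$2,8,14,20$&25&2&2&3&$7^2$\\
$\E_8$&11&$20,30$&$2,12$&21&0&2&1&$11^2$\\
$\E_8$&13&$12,24$&$2,14$&25&1&1&1&1\\
$\E_8$&13&$18,30$&$8,20$&31&1&1&2&13\\
$\E_8$&19&$12,30$&$14$&31&1&1&1&1\\
$\E_8$&19&$24$&$8$&25&0&1&1&19
\end{tabular}
\end{center}

The last column bounds the order of $[Z,G]$. In the unmarked rows it is the order of $[Z,\SU(N)]$ given by Proposition \ref{cyclic}, whose hypothesis on $\PP^1$ holds by Theorem \ref{structure} (2). In the marked row, $[Z,S^{19}]$ is a quotient of $\pi_{30}(S^{19})\cong\Z/7$. We have proved:

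\begin{corollary}
\label{upper}
$\gamma_p$ divides $\gamma(G)$. If $\langle\epsilon,\lambda_I\rangle$ attains the bound in every row of the table, then $\gamma_p=\nu_p(\gamma(G))$.
\end{corollary}

\section{Samelson products and power sums}

Let $\rho$ be a complex representation of $G$. Write $s_n=n!\,\ch_n\rho=\sum_\mu\mu^n$, where $\mu$ runs over the weights. We regard $s_n$ as a polynomial in the $x_d$. The first lemma holds for all $(G,p)$ in \eqref{range}, including $(\G_2,3)$.

\begin{lemma}
\label{test}
Let $Y$ be a finite complex with odd cells, and let $f\colon Y\to G$ satisfy $k\langle\epsilon,f\rangle=0$. Then there is $\xi\in\widetilde K(\Sigma Y)$ such that
$$\ch_d\xi=k\,\bar f^*\Bigl(\frac{\partial\,\ch_{d+2}\rho}{\partial x_2}\Bigr)\qquad\text{whenever }d>0\text{ and }d+2\notin t(G).$$
\end{lemma}

\begin{proof}
The Whitehead product $[k\bar\epsilon,\bar f]$ vanishes, so $(k\bar\epsilon,\bar f)$ extends to a map $g\colon S^4\times\Sigma Y\to BG$. Put $u=\bar\epsilon^*x_2$ and write $g^*x_i=1\otimes\bar f^*x_i+u\otimes y_i$. Then $y_2=k$, and the other $y_i$ have positive degree. For a polynomial $\phi$ in the $x_i$, the coefficient of $u$ in $g^*\phi$ is $\sum_i\bar f^*(\partial\phi/\partial x_i)\,y_i$. Products vanish in $\widetilde H^*(\Sigma Y)$, so for decomposable $\phi$ only the term $i=2$ survives. If $d+2\notin t(G)$, then $\ch_{d+2}\rho$ is decomposable. So we may take for $\xi$ the reduced coefficient, in $g^*\rho$, of the generator of $\widetilde K(S^4)$ whose Chern character is $u$.
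\end{proof}

Let $a_d\in\mathbb{Q}$ be the coefficient of $x_2x_d$ in $s_{d+2}/(d+2)$.

\begin{lemma}
\label{criterion}
Take an unmarked row of the table with bound greater than 1, and put $d=N-1$. If $a_d\notin p\Z_{(p)}$ for some $\rho$, then $\langle\epsilon,\lambda_I\rangle$ attains the bound.
\end{lemma}

\begin{proof}
In these rows $\sigma=j+1$, and $d+2=\max J+q\notin t(G)$. Let $Y$ be the $(2d-1)$-skeleton of $A(I)$. If $\langle\epsilon,\lambda|_Y\rangle=0$, Lemma \ref{test} gives $\xi\in\widetilde K(\Sigma Y)$ with $\ch_d\xi=a_dx_d/N!$. By Theorem \ref{Adams}, $p^ja_d/N!$ is $p$-integral, so $a_d\in p\Z_{(p)}$. This contradicts the hypothesis.

Thus $\langle\epsilon,\lambda_I\rangle$ has non-zero restriction in $[S^3\wedge Y,\SU(N)]\cong\Z/p$. It is then not divisible by $p$ in the cyclic group $[S^3\wedge A(I),\SU(N)]$, so it generates that group.
\end{proof}

We now explain how to find $a_d$. Let $R$ be the valuation ring of an algebraic closure of $\mathbb{Q}_p$, and let $T$ be a maximal torus of $G$. The elements of $H^*(BG)$ are $R$-valued polynomial functions on $H_2(BT;R)$, invariant under the Weyl group $W$. A \emph{derivation at} $v\in H_2(BT;R)$ is a linear map $D\colon H^*(BG)\to R$ satisfying $D(\phi\psi)=\phi(v)D\psi+\psi(v)D\phi$. We extend it to rational coefficients. It kills any monomial with two factors that vanish at $v$.

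Suppose that some element of $W$ multiplies $v$ by a primitive $e$-th root of unity. Then $x_i(v)=0$ unless $e\mid i$. Let $d$ be the least multiple of $e$ in $t(G)$, and assume $d>2$ and $d+2\notin t(G)$. Every monomial of degree $d+2$ other than $x_2x_d$ is a product of at least two generators of degree less than $d$. So for $\phi$ of degree $d+2$,
\begin{equation}
\label{isolate}
D\phi=(\text{coefficient of }x_2x_d\text{ in }\phi)\cdot x_d(v)\,Dx_2.
\end{equation}
Take $\phi=s_{d+2}/(d+2)$, and let $D$ be the derivative in a direction $v'\in H_2(BT;R)$. We get:

\begin{lemma}
\label{sum}
For $v$ and $d$ as above, if $\sum_\mu\mu(v)^{d+1}\mu(v')$ is a unit of $R$, then $a_d\notin p\Z_{(p)}$.
\end{lemma}

\section{The case $p\ge 5$}

We show that the bound is attained in every row of the table. The restrictions of representations to subgroups of maximal rank used below are standard; see \cite{A2}.

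\begin{proposition}
\label{Fermat}
The bound is attained for $p=h+1$, and for $(G,p)=(\F_4,5)$, $(\E_6,5)$, $(\E_8,11)$.
\end{proposition}

\begin{proof}
In these cases $q\mid h$, and $d=N-1$ is the least multiple of $q$ in $t(G)$. A power of a Coxeter element has a primitive $q$-th root of unity as an eigenvalue. This root lies in $\Z_p$, so there is an eigenvector $v\in H_2(BT;\Z_p)$ not divisible by $p$.

Let $\rho$ be the adjoint representation. The discriminant of the Killing form involves only the primes 2 and 3, together with 5 for $\E_8$. So there is $v'\in H_2(BT;\Z_p)$ for which $\sum_\mu\mu(v)\mu(v')$ is a unit. Fermat's little theorem gives $\mu(v)^{d+1}\equiv\mu(v)\bmod p$. Now apply Lemmas \ref{sum} and \ref{criterion}.
\end{proof}

\begin{proposition}
\label{E6}
The bound is attained for $(G,p)=(\E_6,7)$.
\end{proposition}

\begin{proof}
Use $\SU(3)^3\to\E_6$, with coordinates $t_a$ $(a\in\Z/9)$ subject to $t_a+t_{a+3}+t_{a+6}=0$. The 27-dimensional representation has weights $t_a-t_b$ with $b-a\equiv 1\bmod 3$. The shift $t_a\mapsto t_{a+1}$ is an isometry permuting these weights. So it lies in the automorphism group $W\times\{\pm1\}$ of the root system, and having odd order, it lies in $W$.

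Let $\zeta$ be a primitive ninth root of unity and $\omega=\zeta^3$. Take $v=(\zeta^a)$ and $v'=(\zeta^{-a})$, so that $e=d=9$. Then
\begin{align*}
\sum_\mu\mu(v)^{10}\mu(v')&=-9\sum_{z^3=\omega}z^{-1}(1-z)^{11}\\
&=27(11-330\omega+330\omega^2-11)=8910(\omega^2-\omega).
\end{align*}
This is a unit at 7, so Lemmas \ref{sum} and \ref{criterion} apply.
\end{proof}

\begin{proposition}
\label{E7}
The bound is attained for $(G,p)=(\E_7,11),(\E_7,7)$.
\end{proposition}

\begin{proof}
Use $\SU(8)\to\E_7$ and the 56-dimensional representation, whose weights are $\pm(t_a+t_b)$ for $a<b$. Let $\zeta$ be a primitive seventh root of unity. Take $v=(1,\zeta,\ldots,\zeta^6,0)$, an eigenvector of a 7-cycle, so that $e=7$ and $d=14$. Let $D$ be the derivative in the direction $v'=(1,\zeta^{-1},\ldots,\zeta^{-6},0)$. The values $\mu(v)$ are $\pm\zeta^a$ and $\pm\zeta^a(\zeta^i+\zeta^{-i})$ for $a\in\Z/7$ and $i=1,2,3$. Hence
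$$D(s_2/2)=14\tau_2,\qquad s_{14}(v)=14\tau_{14},\qquad D(s_{16}/16)=14\tau_{16},$$
where
$$\tau_{2n}=1+\sum_{i=1}^3(\zeta^i+\zeta^{-i})^{2n}=1-2^{2n-1}+\frac72\sum_{i\equiv n\bmod 7}\binom{2n}{i}.$$
This gives $\tau_2=6$, $\tau_{14}=3828$ and $\tau_{16}=12390$. Since $11\nmid 14\tau_{16}$, Lemmas \ref{sum} and \ref{criterion} settle $p=11$.

For $p=7$ we must treat the marked row, where $I=\{2,8,14\}$. On a coroot, $\ch_2\rho$ and $\ch_4\rho$ take the values 12 and 1. So we may choose $x_2=\ch_2\rho$, and then $\ch_4\rho=x_2^2/144$. Let $b$ be the coefficient of $x_2x_{14}$ in $\ch_{16}\rho-\frac1{72}x_2\,\ch_{14}\rho$. By \eqref{isolate},
$$84\,b\,x_{14}(v)=\frac{14\tau_{16}}{15!}-\frac{84}{72}\cdot\frac{14\tau_{14}}{14!}=-\frac{7\cdot 520}{13!}.$$
The right side is a unit at 7, so $b\notin\Z_{(7)}$.

Suppose $\langle\epsilon,\lambda_I\rangle=0$, and take $\xi$ from Lemma \ref{test}. Then $\eta=\xi-\frac1{72}\bar\lambda_I^*(\rho-56)$ has $\ch_2\eta=0$ and $\ch_{14}\eta=bx_{14}$. The first equation shows that $\eta$ comes from $\Sigma A(I)/S^4$, which is $S^{16}\vee S^{28}$ by Theorem \ref{structure} (2). So $b\in\Z_{(7)}$, a contradiction.
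\end{proof}

\begin{proposition}
\label{E8}
The bound is attained for $(G,p)=(\E_8,7),(\E_8,13),(\E_8,19)$.
\end{proposition}

\begin{proof}
Let $\rho$ be the adjoint representation. Use $\SU(5)\times\SU(5)\to\E_8$, with coordinates $t_a,t'_a$ $(a\in\Z/5)$. The roots are
$$t_a-t_b,\qquad t'_a-t'_b,\qquad\pm(t_c+t'_a+t'_b),\qquad\pm(t_a+t_b-t'_c)\qquad(a\ne b).$$
Let $\zeta$ be a primitive fifth root of unity, and let $v$ be the point $t_a=\zeta^a$, $t'=0$. All generators other than $x_{20}$ and $x_{30}$ vanish at $v$.

For $r=2,4$ we define two derivations at $v$. Let $\alpha_r$ be the derivative in the direction $t_a=\zeta^{(1-r)a}$, $t'=0$. Since $p\ge 7$, a class in $H^*(B\E_8)$ is a $p$-integral polynomial in $t$ and the power sums $\pi_2,\ldots,\pi_5$ of $t'$. Let $\beta_r$ be $5r\,\partial/\partial\pi_r$, evaluated at $v$.

Let $\varphi=(1+\sqrt5)/2$, and let $L_n=\varphi^n+(-\varphi)^{-n}$ be the Lucas numbers. For $n\equiv r\bmod 10$ with $n>r$, summing over the four kinds of roots gives
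\begin{align*}
\frac{\alpha_r(s_n)}{50n}&=2+\sum_{z=\zeta,\zeta^2}\Bigl[(z+z^{-1})^{n-1}(z^{r-1}+z^{1-r})-\tfrac15(z-z^{-1})^{n-1}(z^{r-1}-z^{1-r})\Bigr],\\
\frac{\beta_r(s_n)}{50n}&=\binom{n-1}{r-1}\bigl(L_{n-r}+5-2^{r-1}\bigr).
\end{align*}
The second formula uses $\sum_{a<b}(t'_a+t'_b)^r\equiv(5-2^{r-1})\pi_r$ modulo decomposables. To evaluate the first, note that for $z=\zeta,\zeta^2$ we have respectively $z+z^{-1}=\varphi^{-1},-\varphi$ and $(z-z^{-1})^2=-\sqrt5\varphi,-\sqrt5\varphi^{-1}$. Also $z^3+z^{-3}=-(z+z^{-1})^{-1}$ and $z^3-z^{-3}=-(z-z^{-1})(z+z^{-1})$. We obtain:
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cc|ll}
$r$&$n$&$\alpha_r(s_n)/50n$&$\beta_r(s_n)/50n$\\\hline
2&12&$2+L_{12}-5^2L_6=-126$&$11(L_{10}+3)=11\cdot 126$\\
2&32&$2+L_{32}-5^7L_{16}$&$31(L_{30}+3)$\\
4&14&$2-L_{12}-1000=-1320$&$286(L_{10}-3)=26\cdot 1320$\\
4&44&$2-L_{42}+5^{10}L_{21}$&$12341(L_{40}-3)$
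\end{tabular}
\end{center}

Put $D_2=11\alpha_2+\beta_2$ and $D_4=26\alpha_4+\beta_4$. Derivations at $v$ kill the decomposables of degrees 12 and 14. So the table shows that $s_{12}$ and $s_{14}$ are rationally indecomposable, and that $D_2x_{12}=D_4x_{14}=0$. In degrees 32 and 44, the only monomials with fewer than two factors from outside $\{x_{20},x_{30}\}$ are $x_2x_{30}$, $x_{12}x_{20}$, $x_{20}x_{24}$ and $x_{14}x_{30}$. Consequently:
\begin{itemize}
\item the coefficient of $x_2x_{30}$ in $s_{32}$ divides $D_2s_{32}$ in $R$;
\item the coefficient of $x_{20}x_{24}$ in $s_{44}$ divides $D_4s_{44}$ in $R$.
\end{itemize}
We have $L_{32}+2=L_{16}^2$ and $L_{30}+3=L_{14}L_{16}$, where $L_{14}=843$ and $L_{16}=2207$. So
$$\frac{D_2s_{32}}{50\cdot 32}=2207\bigl(11(2207-5^7)+31\cdot 843\bigr)=-45\cdot 2207\cdot 17977,$$
which is prime to 7 and 13. Modulo 19 the Lucas numbers have period 18, so
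$$\frac{D_4s_{44}}{50\cdot 44}\equiv 26(2-18+5\cdot 4)+10(7-3)=144\not\equiv 0\mod 19.$$
Thus the first coefficient is a unit for $p=7,13$, and the second is a unit for $p=19$. For $p=13$ we have $d=30$, and Lemma \ref{criterion} applies at once.

For $p=7,19$ we have $d=24$. Suppose $a_{24}\in p\Z_{(p)}$. Then modulo $p$, the class $s_{26}$ is a combination of $x_8x_{18}$, $x_{12}x_{14}$ and products of three or more generators. As $\PP^1$ is a derivation, $\PP^1s_{26}=26s_{25+p}$ contains neither $x_2x_{30}$ nor $x_{20}x_{24}$. This contradicts what was just proved, so Lemma \ref{criterion} applies again.
\end{proof}

\section{The case $(G,p)=(\G_2,3)$}
\label{G2}

At the prime 3 we have $\G_2\simeq S^3\cup e^{11}\cup e^{14}$. Let $\lambda\colon A\to\G_2$ be the inclusion of the 11-skeleton. By Mimura \cite{M},
\begin{equation}
\label{Mimura}
\pi_6(\G_2)\cong\pi_{14}(\G_2)\cong\Z/3,\qquad\pi_7(\G_2)=\pi_{17}(\G_2)=0.
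\end{equation}
So $[S^3\wedge\G_2,\G_2]$ has order at most 9, and $\partial_k$ is null whenever $9\mid k$.

\begin{lemma}
\label{nine}
The product $\langle\epsilon,\epsilon\rangle$ is non-zero. If $f\colon A\to\G_2$ is an isomorphism on $\pi_3$ and $k\langle\epsilon,f\rangle=0$, then $9\mid k$.
\end{lemma}

\begin{proof}
On $\SU(3)\subset\G_2$, the 7-dimensional representation $\rho$ has weights $0,\pm t_1,\pm t_2,\pm t_3$ with $t_1+t_2+t_3=0$. Put
$$x_2=-(t_1t_2+t_2t_3+t_3t_1),\qquad x_6=(t_1t_2t_3)^2.$$
These are $-c_2(\rho)/2$ and $-c_6(\rho)$. They generate $H^*(B\G_2)$, because $x_2^3$ and $x_6$ are linearly independent modulo 3. Newton's identities give
$$\ch_2\rho=2x_2,\quad\ch_4\rho=\frac{x_2^2}{6},\quad\ch_6\rho=\frac{x_6}{120}+\frac{x_2^3}{360},\quad\ch_8\rho=\frac{x_2x_6}{2520}+\frac{x_2^4}{10080}.$$
The class $x_2/3$ is not integral on $S^4$, so Lemma \ref{test} shows $\langle\epsilon,\epsilon\rangle\ne 0$.

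The group $\widetilde K(\Sigma A)$ is generated by $\bar\lambda^*(\rho-7)$ and a class from the top cell. Their Chern characters are $2x_2+x_6/120$ and $x_6$. Therefore
\begin{equation}
\label{lattice}
\ch\,\widetilde K(\Sigma A)=\Bigl\{2ax_2+\frac{b}{120}x_6\Bigm|a,b\in\Z_{(3)},\ a\equiv b\bmod 3\Bigr\}.
\end{equation}
Write $\bar f^*x_2=ax_2$ and $\bar f^*x_6=bx_6$. Then $a$ is a unit, and \eqref{lattice} applied to $\bar f^*(\rho-7)$ gives $a\equiv b\bmod 3$. Lemma \ref{test} provides $\xi\in\widetilde K(\Sigma A)$ with
$$\ch\,\xi=\frac{ka}{3}x_2+\frac{kb}{2520}x_6.$$
By \eqref{lattice}, $ka/6$ and $kb/21$ are 3-integral and congruent modulo 3. So $k=3k'$ with $k'a/2\equiv k'b/7$, that is, $-k'a\equiv k'a\bmod 3$. Hence $3\mid k'$.
\end{proof}

\begin{remark}
For $f=\lambda$ the obstruction is $k\bigl(\frac1{2520}-\frac1{720}\bigr)=-\frac{k}{1008}$, and $1008=2^4\cdot 3^2\cdot 7$. The same fraction thus shows the factor 7 of $\gamma(\G_2)$ and the absence of a factor 5. The lemma and \eqref{Mimura} show that $\langle\epsilon,1_{\G_2}\rangle$ has 3-primary order 9.
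\end{remark}

\begin{proposition}
\label{three}
For $(G,p)=(\G_2,3)$, we have $\g_k\simeq\g_l$ if and only if $(k,9)=(l,9)$.
\end{proposition}

\begin{proof}
By \eqref{unit} and the vanishing of $\partial_9$, each $\g_k$ is equivalent to $\g_1$, $\g_3$ or $\g_0$, according as $(k,9)=1$, $3$ or $9$. By \eqref{fibration}, $\pi_2(\g_k)$ is the quotient of $\pi_6(\G_2)$ by $k\langle\epsilon,\epsilon\rangle$. This group vanishes for $k=1$ and is $\Z/3$ for $k=3,0$, which separates $\g_1$ from the other two.

By \eqref{fibration} and \eqref{Mimura}, the maps $\g_3\to\G_2$ and $\g_0\to\G_2$ are isomorphisms on $\pi_3$, and the latter has a section. If $\g_0\simeq\g_3$, then the composite
$$f\colon A\xrightarrow{\lambda}\G_2\to\g_0\simeq\g_3\to\G_2$$
is an isomorphism on $\pi_3$. It factors through the fiber of $\partial_3$, so $3\langle\epsilon,f\rangle=0$. This contradicts Lemma \ref{nine}.
\end{proof}

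\begin{proof}[Proof of Theorem \ref{main}]
For $p\ge 5$, Propositions \ref{Fermat}--\ref{E8} cover every row of the table whose bound exceeds 1. So $\gamma_p=\nu_p(\gamma(G))$ by Corollary \ref{upper}, and Proposition \ref{reduction} gives the assertion. The one remaining case is Proposition \ref{three}.
\end{proof}

\end{document}
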